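\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pv}{\mathrm{p.v.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Stein--Wainger theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove maximal inequalities for polynomial modulations of multiparameter singular integrals. For biparameter product kernels they are characterized by a $T(1)$ condition, and for tensor products one variable may carry the full polynomial Carleson operator.
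\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background.}

In 1966 L. Carleson \cite{C} proved that the Fourier series of a square integrable function converges almost everywhere. His theorem, extended by Hunt \cite{H} and Sj\"olin \cite{Sj}, amounts to the $L^p$ boundedness of
$$
\sup_{P}\Big|\pv\int_{\R^d} f(x-t)e^{iP(t)}K(t)\,dt\Big|,
$$
where $K$ is a Calder\'on--Zygmund kernel and $P$ ranges over the linear forms. Stein \cite{St} considered the phases $\lambda t^2$, and Stein and Wainger \cite{SW} treated all polynomials of bounded degree without linear terms. That restriction was finally removed by Lie \cite{L} on the line and by Zorin-Kranich \cite{ZK} in all dimensions.

Much less is known for the product kernels of R. Fefferman and Stein \cite{FS}. The model operator is the modulated multiple Hilbert transform
\begin{equation}\label{HF}
H_Ff(x)=\pv\int_{\R^n}f(x-t)\,e^{iF(t)}\,\frac{dt}{t_1\cdots t_n}.
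\end{equation}
For a fixed polynomial $F$, such operators belong to the theory of multiparameter Radon transforms (see \cite{RS}, \cite{CWW}). As for the supremum over $F$, C. Fefferman \cite{F1} showed that it is unbounded when $n=2$ and $F$ ranges over the linear forms. Thus the tensor product of two bounded maximally modulated operators can be unbounded. The known positive results concern special sets of linear forms, such as the diagonal (\cite{F2}, \cite{Sj}, \cite{Te}) or those with one lacunary coefficient \cite{Sj}; see also \cite{Pr}. Goginava \cite{G} has recently shown that the diagonal cannot be enlarged to a monotonically shrinking cone of unbounded width.

This leaves the problem of deciding which part of the theorems of Stein--Wainger and Lie survives in several parameters. We know of no earlier maximal inequality of this kind with nonlinear phases.

\subsection{On the one-parameter theorems}

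We recall the most general Euclidean statement, which we shall use later.

\begin{definition}\label{CZ}
A function $K(x,y)$, defined for $x\ne y$ in $\R^d$, is a Calder\'on--Zygmund kernel if $|K(x,y)|\le C|x-y|^{-d}$, if for some $0<\tau\le1$
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C|x-x'|^\tau|x-y|^{-d-\tau}
$$
when $2|x-x'|\le|x-y|$, and if the truncated operators with kernels $K(x,y)1_{r<|x-y|<R}$ are uniformly bounded on $L^2$.
\end{definition}

\begin{theorem}[\cite{L}, \cite{ZK}]\label{polyC}
Let $K$ be a Calder\'on--Zygmund kernel. The operator
$$
\sup_{P}\sup_{0<r<R}\Big|\int_{r<|t|<R}K(x,x-t)e^{iP(t)}f(x-t)\,dt\Big|,
$$
where $P$ ranges over the real polynomials of degree at most $D$, is bounded on $L^p(\R^d)$ for $1<p<\infty$.
\end{theorem}

When $P$ has no linear terms, the argument of \cite{SW} has two steps.
\begin{itemize}
\item[a)] At the scales where $P$ is small, the operator is compared with a truncation of the unmodulated one.
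\item[b)] At the scale where $P$ has size $2^m$, the supremum is linearized and a $TT^*$ argument gives a gain of $2^{-cm}$.
\end{itemize}
Neither step can simply be iterated. A second supremum makes the functions take values in $\ell^\infty$, where the $TT^*$ argument is unavailable. Moreover, multiplication by $e^{iP}$ destroys the cancellation of a product kernel in one variable. It leaves behind a singular integral in the other variable, and this operator depends on $P$.

Our purpose is to overcome both difficulties. We replace b) by an estimate for the \emph{sum} over a lattice of phases of the $q$-th powers of $L^q$ norms (Lemma \ref{single}). Unlike a maximal inequality, such an estimate can be combined with an arbitrary bounded maximal operator in other variables. The second difficulty turns out to be a true obstruction. We show that it is detected exactly by testing on functions which are constant in one variable.

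We work with phases whose mixed terms are controlled by their restrictions to the coordinate subspaces. Among the phases without linear terms, this includes all sums $P_1(t_1)+\dots+P_n(t_n)$ and all convex polynomials. For the operators \eqref{HF} we obtain two complete answers: we determine all sets of quadratic forms, and all direct sums of linear spaces of polynomials in one variable, for which $\sup_F|H_Ff|$ is bounded.

Some questions are left open. We do not treat families of purely mixed phases such as $\lambda t_1^2t_2$. Kernels that are not tensor products are considered only in two parameters, and only for phases without linear terms.

Several of our tools come from earlier work. The splitting at a critical scale is that of \cite{SW}, and subtracting the mean in order to control a maximal function by a square function is the method of \cite{DR}. Estimates in $L^q$ for large $q$, with an average over the phase parameter, were applied to one-parameter Stein--Wainger operators in \cite{GRY}. Our count of large correlations is the Hal\'asz--Montgomery argument \cite{Mo}; compare \cite[Lemma 4]{FK}. Testing on $g\otimes1$, defined as a limit of dilated cutoffs, is a device from the product $T(1)$ theory of \cite{J} and \cite{PV}.

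Section \ref{main} contains the statements, and Section \ref{apply} their consequences. In Section \ref{T1} we define the action on $g\otimes 1$ and prove the necessity of the testing conditions. Section \ref{bump} is devoted to oscillating bump functions. We prove sufficiency for separated phases in Section \ref{sep}, the theorem in several parameters in Section \ref{multi}, and sufficiency in general in Section \ref{mixed}. The single scale estimate is proved in the appendix.

\section{Definitions and statement of the main theorems}\label{main}

We fix an integer $D\ge2$. A \emph{phase} is a real polynomial of degree at most $D$ which vanishes at the origin. For any polynomial $F$, let $\|F\|$ be the sum of the absolute values of its coefficients.

Let $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. For $k\in\Z^n$ we write $2^kt=(2^{k_1}t_1,\dots,2^{k_n}t_n)$ and
$$
F_k(t)=F(2^kt),\qquad h^{(k)}(t)=2^{-(k_1d_1+\dots+k_nd_n)}h(2^{-k}t).
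$$
We denote by $F^j$ the polynomial in $t_j$ obtained from $F$ by setting the other variables equal to zero.

\begin{definition}\label{dom}
Let $A\ge1$. A phase $F$ is $A$-dominated if it has no linear terms and
$$
\|F_k\|\le A\sum_{j=1}^n\|(F^j)_{k_j}\|\qquad\text{for all }k\in\Z^n .
$$
\end{definition}

\begin{remark}\label{domrem}
This class is invariant under $F\mapsto F_k$. Letting $k_j\to-\infty$, we see that it is preserved by setting $t_j=0$. Letting $k_j\to+\infty$, we see that $F$ does not depend on $t_j$ if $F^j=0$.

A sum $\sum_jP_j(t_j)$ without linear terms is $1$-dominated. A convex phase without linear terms satisfies $0\le F(t)\le\frac1n\sum_jF^j(nt_j)$, and so does each $F_k$. By the equivalence of norms on polynomials, it is $A$-dominated with $A=A(D,d)$.
\end{remark}

\begin{definition}\label{prod}
A product kernel on $\R^{d_1}\times\R^{d_2}$ is a distribution
$$
K=\sum_{k,l\in\Z}\varphi_{k,l}^{(k,l)},
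$$
where the functions $\varphi_{k,l}(s,t)$ form a bounded set in $C^\infty$, are supported in $\{|s|\le1,|t|\le1\}$, and have mean zero in $s$ and in $t$ separately.
\end{definition}

These are the product kernels of \cite{NRS}, and convolution with $K$ is bounded on $L^p$ for $1<p<\infty$ (see \cite{FS}, \cite{NRS}). For a phase $F$ and $f\in C_c^\infty$ we set
$$
T_Ff=(e^{iF}K)*f .
$$
If $Q\ne0$ is a phase depending only on $t$, then $T_Q(g\otimes1)$ is a well defined function on $\R^{d_1}$, as we shall see in Section \ref{T1}. The same applies to $T_P(1\otimes g)$ if $P\neq0$ depends only on $s$. Boundedness of an operator always means an inequality for test functions.

\begin{theorem}[biparameter Stein--Wainger theorem]\label{thmA}
Let $K$ be a product kernel and $1<p<\infty$. Let $\cF$ be a set of $A$-dominated phases such that $F^1,F^2\in\cF$ whenever $F\in\cF$. The following are equivalent:
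\begin{enumerate}
\item $f\mapsto\sup_{F\in\cF}|T_Ff|$ is bounded on $L^p(\R^{d_1}\times\R^{d_2})$;
\item the two operators
$$
\mathcal T_1g=\sup_{F\in\cF,\ F^2\ne0}|T_{F^2}(g\otimes1)|,\qquad
\mathcal T_2g=\sup_{F\in\cF,\ F^1\ne0}|T_{F^1}(1\otimes g)|
$$
are bounded on $L^p(\R^{d_1})$ and $L^p(\R^{d_2})$ respectively.
\end{enumerate}
\end{theorem}

Condition (2) is not automatic, even for $\cF=\{\lambda t^2:\lambda\in\R\}$; see Proposition \ref{counter}. For tensor products no condition is needed. In that case we can also allow any number of parameters, non-convolution kernels, truncations, and linear terms in one variable.

\begin{theorem}[multiparameter polynomial Carleson theorem]\label{thmB}
For $0\le j\le n$, let $K_j$ be a Calder\'on--Zygmund kernel on $\R^{d_j}$. Let
$$
\mathcal Cf(x)=\sup\Big|\int f(x-t)\,e^{iP(t_0)+iF(t_1,\dots,t_n)}\prod_{j=0}^nK_j(x_j,x_j-t_j)1_{r_j<|t_j|<R_j}\,dt\Big|,
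$$
where the supremum is over all phases $P$, all $A$-dominated phases $F$, and all $0<r_j<R_j$. Then $\mathcal C$ is bounded on $L^p$ for $1<p<\infty$. The same holds if the variable $t_0$ is omitted.
\end{theorem}

Throughout, $M$ is the strong maximal operator in the variables under discussion and $M_rg=(M|g|^r)^{1/r}$. Constants, including the positive exponents denoted by $c$, may depend on $p$, $A$, $D$, the dimensions and the kernels. By continuity, every supremum below can be restricted to a countable set. In each dimension we fix two smooth functions. The first is an even function $0\le\chi\le1$, equal to $1$ on $[-2,2]^d$ and supported in $[-3,3]^d$. The second is a function $\Phi\ge0$ of integral one, supported in $[-\frac12,\frac12]^d$.

\section{Applications}\label{apply}

By Remark \ref{domrem} and Theorem \ref{thmB}, the supremum of $|H_Ff|$ over all convex phases without linear terms is bounded on $L^p(\R^n)$, $1<p<\infty$. To obtain converse statements we use the computation behind the example of \cite{F1}.

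\begin{lemma}\label{chirp}
Let $u,v$ be smooth functions supported in $[-4,4]$, with $u(0)=v(0)=1$ and $C^1$ norms $O(1)$. For $|\mu|\ge2$,
$$
\Big|\pv\iint e^{i\mu st}u(s)v(t)\frac{ds\,dt}{st}\Big|=2\pi\log|\mu|+O(1).
$$
\end{lemma}

\begin{proof}
Let $w=1_{[-1,1]}$. The functions $(u-w)/s$ and $(v-w)/t$ have bounded $L^1$ norms, and $\pv\int e^{i\xi t}w(t)\,dt/t$ is bounded in $\xi$. So we may replace $u$ and $v$ by $w$ with an error $O(1)$. The resulting integral has modulus
$$
4\int_0^1\int_0^{|\mu|s}\frac{\sin r}r\,dr\,\frac{ds}s=2\pi\log|\mu|+O(1).\qedhere
$$
\end{proof}

\begin{corollary}\label{quad}
Let $\cF$ be any set of quadratic forms $F(t)=\sum_{i\le j}c_{ij}t_it_j$ on $\R^n$, and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $f\mapsto\sup_{F\in\cF}|H_Ff|$ is bounded on $L^p$;
\item the operators $H_F$, $F\in\cF$, are uniformly bounded on $L^p$;
\item there is $B$ such that $c_{ij}^2\le B|c_{ii}c_{jj}|$ for all $F\in\cF$ and $i<j$.
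\end{enumerate}
\end{corollary}

\begin{proof}
Condition (3) implies that the forms are $A$-dominated with $A=A(B,n)$, so it implies (1). Clearly (1) implies (2).

Assume (2). The norm of $H_F$ does not change when the variables of $F$ are dilated independently. Letting all dilation factors other than the $i$-th and $j$-th tend to zero and using Fatou's lemma, we reduce to $n=2$. If (3) fails, further dilations produce uniformly bounded operators with phases $\lambda s^2+\mu st+\nu t^2$, where $|\lambda|,|\nu|\le1$ and $|\mu|$ is arbitrarily large. But Lemma \ref{chirp} gives $|H_F(\chi\otimes\chi)|\gtrsim\log|\mu|$ on $[-1,1]^2$.
\end{proof}

\begin{corollary}\label{spaces}
Let $\cP_1,\dots,\cP_n$ be linear spaces of phases in one variable, and let $1<p<\infty$. The operator
$$
f\mapsto\sup_{P_j\in\cP_j}|H_{P_1(t_1)+\dots+P_n(t_n)}f|
$$
is bounded on $L^p(\R^n)$ if and only if at most one of the spaces contains a polynomial with $P'(0)\ne0$.
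\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thmB}. For necessity we may take $n=2$, by using tensor products and zero phases in the other variables. Let $P_j\in\cP_j$ satisfy $P_j'(0)=1$. By dilation, the supremum over the phases
$$
\delta^{-1}\big(aP_1(\delta s)+bP_2(\delta t)\big),\qquad a,b\in\R,
$$
is bounded uniformly in $\delta>0$. Letting $\delta\to0$, so is the supremum over the phases $as+bt$. Take $f(x,y)=e^{i\mu xy}\chi(x)\chi(y)$, and at $(x,y)\in[-1,1]^2$ choose $a=\mu y$, $b=\mu x$. Lemma \ref{chirp} gives a contradiction as $\mu\to\infty$.
\end{proof}

\begin{remark}
The diagonal operator $\sup_P|H_{P(s)+P(t)}f|$ is bounded when $P$ is linear, by \cite{F2}. It is bounded when $P$ has no linear term, by Theorem \ref{thmB}. It is nevertheless unbounded when $P$ ranges over all phases of degree at most two. Indeed, Lemma \ref{chirp} applies to $f=e^{i\mu(x+y)^2/2}\chi(x)\chi(y)$ and $P(s)=\mu(x+y)s-\mu s^2/2$.
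\end{remark}

We turn to kernels that are not tensor products. If $K$ is odd in $s$ and odd in $t$, and $F^1,F^2$ are even, then the functions in condition (2) of Theorem \ref{thmA} vanish, by Lemma \ref{limit} with $y=0$. For such kernels the supremum over all positive semidefinite quadratic forms is therefore bounded. Without the symmetry the conclusion can fail. The reason is the unboundedness of maximal Mikhlin multipliers, as in \cite{CGHS}.

\begin{proposition}\label{counter}
There is a product kernel on $\R\times\R$ for which $f\mapsto\sup_{\lambda}|T_{\lambda t^2}f|$ is unbounded on $L^p$ for every $1<p<\infty$.
\end{proposition}

\begin{proof}
Choose a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi=0$ and $\int t^2\psi\ne0$. The function $\gamma(\lambda)=\int e^{i\lambda t^2}\psi(t)\,dt$ is $O(\min(|\lambda|,|\lambda|^{-1/2}))$, and $\gamma(\lambda_0)\ne0$ for some $\lambda_0$. Let $\epsilon^1,\epsilon^2,\dots$ list the finitely supported sequences in $\{0,\pm1\}^{\Z}$, each one infinitely often, and set
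$$
K=\sum_{r\ge1}\sum_{k}\epsilon^r_k\,\psi^{(k)}\otimes\psi^{(r^2)}.
$$
By \eqref{KQ} below, $T_{\lambda t^2}(g\otimes1)=\sum_r\gamma(4^{r^2}\lambda)\sum_k\epsilon_k^r\psi^{(k)}*g$. We take $\lambda=4^{-r^2}\lambda_0$ and let $r\to\infty$ along the occurrences of a given sequence. For real $g$ this gives
$$
\mathcal T_1g\ge|\gamma(\lambda_0)|\sum_k|\psi^{(k)}*g| .
$$
Now choose $\xi$ with $\widehat\psi(\xi)=\int\psi(s)e^{-i\xi s}ds\ne0$, and let $g(x)=\chi(x)\sum_{N<j\le2N}\cos(2^j\xi x)$. Since the sum is lacunary, $\|g\|_p\lesssim\sqrt N$. For $N<j\le2N$ we have
$$
\int(\psi^{(-j)}*g)(x)\,\chi(x)e^{-i2^j\xi x}dx=\tfrac12\widehat\psi(\xi)\int\chi^2+O(N2^{-N}).
$$
Hence $\|\mathcal T_1g\|_p\gtrsim N$ for large $N$, and Theorem \ref{thmA} applies.
\end{proof}

\section{Definition of $T_Q(g\otimes1)$ and $T_P(1\otimes g)$}\label{T1}

We shall use two standard estimates (see \cite[Section 2]{SW}). Let $B$ be a fixed ball. If $Q$ is a phase and $a\in C^1$ is supported in $B$, then
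\begin{equation}\label{vdC}
\Big|\int e^{iQ}a\Big|\lesssim\|Q\|^{-1/D}\|a\|_{C^1}.
\end{equation}
If $W$ is any real polynomial of degree at most $D$, then
\begin{equation}\label{sub}
|\{t\in B:|W(t)|\le\sigma\|W\|\}|\lesssim\sigma^{1/D}\qquad(W\neq0).
\end{equation}

For a nonzero phase $Q$ in a single variable $t\in\R^d$ we have $2\|Q_l\|\le\|Q_{l+1}\|\le2^D\|Q_l\|$. Its \emph{critical scale} is $k(Q)=\max\{l:\|Q_l\|<1\}$. With $m=l-k(Q)$,
\begin{equation}\label{crit}
\|Q_l\|\le2^m\quad(m\le0),\qquad 2^{m-1}\le\|Q_l\|\le2^{Dm}\quad(m\ge1).
\end{equation}
Consequently, if $\psi$ has mean zero and is supported in $B$,
\begin{equation}\label{gamma}
\Big|\int e^{iQ_l}\psi\Big|\lesssim2^{-|l-k(Q)|/D}\|\psi\|_{C^1}.
\end{equation}

A \emph{normalized kernel} on $\R^d$ is a sum $H=\sum_{k\in\Z}\varphi_k^{(k)}$, where each $\varphi_k$ is supported in the unit ball, has mean zero, and satisfies $\|\varphi_k\|_{C^{d+1}}\le1$. Given a product kernel $K$ and a phase $Q\ne0$ on $\R^{d_2}$, we define
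\begin{equation}\label{KQ}
K^Q=\sum_k\varphi_{k,Q}^{(k)},\qquad \varphi_{k,Q}(s)=\sum_l\int\varphi_{k,l}(s,t)e^{iQ_l(t)}dt,\qquad T_Q(g\otimes1)=K^Q*g .
\end{equation}
By \eqref{gamma}, $K^Q$ is a normalized kernel times a constant independent of $Q$. The definition of $T_P(1\otimes g)$ is symmetric. The next lemma justifies the notation, and shows that $K^Q$ does not depend on the decomposition of $K$.

\begin{lemma}\label{limit}
Let $g\in C_c^\infty(\R^{d_1})$ and $f_\rho(x,y)=g(x)\chi(y/\rho)$. As $\rho\to\infty$,
$$
\sup_x\sup_{|y|\le\rho}|T_Qf_\rho(x,y)-K^Q*g(x)|\to0 .
$$
\end{lemma}

\begin{proof}
The function $T_Qf_\rho(\cdot,y)$ is given by \eqref{KQ} with the extra factor $\chi((y-2^lt)/\rho)$ in the integral. This factor equals one if $2^l\le\rho$. If $2^l>\rho$, the substitution $t=2^{-l}\rho u$ and \eqref{vdC} bound the modified integral by $C(2^{-l}\rho)^{d_2}\|Q(\rho\,\cdot)\|^{-1/D}$. Together with \eqref{gamma}, this shows that the modified functions differ from $\varphi_{k,Q}$ by $o(1)$, uniformly in $k$, $s$ and $y$. The differences have mean zero and are supported in the unit ball. So the $k$-th one contributes $o(1)\min(2^k,2^{-kd_1})$, which is summable.
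\end{proof}

We can now prove that (1) implies (2) in Theorem \ref{thmA}. Take finitely many nonzero phases $Q=F^2$; they belong to $\cF$. By (1),
$$
\int\rho^{-d_2}\int_{|y|\le\rho}\max_Q|T_Qf_\rho(x,y)|^p\,dy\,dx\lesssim\|g\|_p^p .
$$
Lemma \ref{limit}, Fatou's lemma and monotone convergence give the bound for $\mathcal T_1$. The argument for $\mathcal T_2$ is the same.

\section{Oscillating bump functions}\label{bump}

In this section convolutions and maximal functions act in the variable $y\in\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. Functions may also depend on an auxiliary Euclidean variable $x$.

\begin{definition}
A countable family $(U_{k,b})$, $k\in\Z^n$, of linear operators acting in $x$ is admissible if for every $1<p<\infty$
$$
\Big\|\sup_{k,b}|U_{k,b}g_k|\Big\|_p\le N_p\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_p .
$$
\end{definition}

These operators commute with convolutions in $y$. When there is no variable $x$, we take $U_{k,b}$ to be the identity. For any linear family $(U_b)$ with maximal operator $U^*$, and independent random signs $\epsilon_k$, we have
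\begin{equation}\label{khin}
\sup_kU^*g_k\le\mathbb E\,U^*\Big(\sum_k\epsilon_kg_k\Big).
\end{equation}
By Khintchine's inequality, the family $U_{k,b}=U_b$ is therefore admissible as soon as $U^*$ is bounded on every $L^p$, $1<p<\infty$.

For an integer $m\ge0$, let $\cZ_m$ be the set of phases $R$ with integer coefficients such that $\|R\|\ge2^{m-2}$ and $|\nabla R(0)|\le2^{9m/10}$. The following lemma is proved in the appendix.

\begin{lemma}\label{single}
There is $q_0=q_0(D,d)>2$ such that for $q_0\le q<\infty$
$$
\sum_{R\in\cZ_m}\|(e^{iR}\chi)*g\|_q^q\lesssim2^{-m/(10D)}\|g\|_q^q .
$$
\end{lemma}

We need the following classes of functions on $\R^d$.
\begin{itemize}
\item $\cA$ consists of the functions supported in $[-2,2]^d$ with $C^{d+1}$ norm at most one.
\item $\cQ_m$ consists of the phases with $2^{m-1}\le\|Q\|\le2^{Dm}$ and $|\nabla Q(0)|\le2^{4m/5}$.
\item $\cN_m$ consists of the dilates $w^{(j)}$, $j\in\Z^n$, of functions supported in $[-2,2]^d$ with $\|w\|_\infty\le1$ and $\|w\|_1\le2^{-m/(40D)}$.
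\item $\cH_m$ consists of the functions
$$
h=e^{iQ}a+w_1+w_2,\qquad Q\in\cQ_m,\quad a\in\cA,\quad w_1,w_2\in\cN_m,
$$
which have mean zero in each variable $t_j$, are supported in $[-2^{m+1},2^{m+1}]^d$, and satisfy $\|h\|_{C^n}\le2^{(nD+d+n)m}$.
\end{itemize}
By H\"older's inequality, for $r>1$,
\begin{equation}\label{negl}
|w^{(k)}*g|\lesssim2^{-m/(40Dr')}M_rg\qquad(w\in\cN_m,\ k\in\Z^n).
\end{equation}

\begin{proposition}[bump estimate]\label{key}
Let $(U_{k,b})$ be admissible and $1<p<\infty$. Then
$$
\Big\|\sup_{k,b}\sup_{h\in\cH_m}|h^{(k)}*U_{k,b}f|\Big\|_p\lesssim2^{-cm}\|f\|_p .
$$
The implied constant depends on the family only through the numbers $N_r$.
\end{proposition}

\begin{proof}
We first prove the inequality for sequences $g=(g_k)$:
\begin{equation}\label{seq}
\Big\|\sup_{k,b}\sup_{h\in\cH_m}|h^{(k)}*U_{k,b}g_k|\Big\|_p\lesssim2^{-cm}\|g\|_{L^p(\ell^2)} .
\end{equation}
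Put $G=\sup_{k,b}|U_{k,b}g_k|$ and
$$
Zg=\sup_{k,b}\sup_{R\in\cZ_m}\big|U_{k,b}\big((e^{iR}\chi)^{(k)}*g_k\big)\big| .
$$
Since $Zg\lesssim MG$, we have $\|Zg\|_r\lesssim\|g\|_{L^r(\ell^2)}$ for all $1<r<\infty$. For $q>\max(p,q_0)$, we replace the suprema over $k$ and $R$ by sums. Admissibility for a single $k$ and the dilated form of Lemma \ref{single} give
$$
\|Zg\|_q^q\le N_q^q\sum_k\sum_{R\in\cZ_m}\|(e^{iR}\chi)^{(k)}*g_k\|_q^q\lesssim2^{-m/(10D)}\|g\|_{L^q(\ell^2)}^q .
$$
As $Zg$ is the $\ell^\infty$ norm of a linear function of $g$, interpolation yields $\|Zg\|_p\lesssim2^{-cm}\|g\|_{L^p(\ell^2)}$.

Let $h=e^{iQ}a+w_1+w_2\in\cH_m$. We may assume that $m$ is large, since otherwise the supremum in \eqref{seq} is $O(M_rG)$ for every $r>1$. Write $Q=Q'+Q''$, where $Q'$ has integer coefficients and $\|Q''\|\lesssim1$. The Fourier coefficients $c_\nu$ of $ae^{iQ''}$ on $[-\pi,\pi]^d$ are $O((1+|\nu|)^{-d-1})$. Thus
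$$
e^{iQ}a=\sum_{|\nu|\le2^{m/2}}c_\nu e^{i(Q'+\nu\cdot t)}\chi+O(2^{-m/2}\chi),
$$
and all the phases in the sum belong to $\cZ_m$. By \eqref{negl}, the supremum in \eqref{seq} is at most $CZg+C2^{-cm}M_rG$, where we choose $1<r<p$. This proves \eqref{seq}.

Next, let $\theta=\theta_1\otimes\dots\otimes\theta_n$, where $\widehat{\theta_j}$ is smooth, is supported in an annulus, and satisfies $\sum_l\widehat{\theta_j}(2^l\eta)^2=1$ for $\eta\ne0$. Let $\Delta_kf=\theta^{(k)}*f$. Then
$$
h^{(k)}*U_{k,b}f=\sum_{j\in\Z^n}h^{(k)}*U_{k,b}\Delta_{k+j}^2f
=\sum_{j\in\Z^n}(h*\theta^{(j)})^{(k)}*U_{k,b}\Delta_{k+j}f .
$$
By the product Littlewood--Paley inequality, the sequences $(\Delta_kf)$ and $(\Delta_k^2f)$ have norm $O(\|f\|_p)$ in $L^p(\ell^2)$. By \eqref{seq}, the supremum of the $j$-th term thus has norm $O(2^{-cm}\|f\|_p)$.

For a second bound, we use the mean zero of $h$ in the variables $t_i$ with $j_i\ge0$, and the mean zero of $\theta_i$ in the others. The bounds on the support and the derivatives of $h$ then give a constant $C_0=C_0(D,d)$ such that
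$$
|(h*\theta^{(j)})^{(k)}*u|\lesssim2^{C_0m-|j_1|-\dots-|j_n|}Mu .
$$
By admissibility, the same supremum has norm $O(2^{C_0m-\sum|j_i|}\|f\|_p)$. We use the first bound when $\sum|j_i|\le 4C_0m$ and the second otherwise. Summing in $j$ completes the proof.
\end{proof}

We deduce a version for dominated phases and rough amplitudes, in which no mean zero condition appears. Let $\cA_\tau$ be the set of functions supported in $[-1,1]^d$ with $|a|\le1$ and $\int|a(t+u)-a(t)|\,dt\le|u|^\tau$ for all $u$.

\begin{corollary}\label{osc}
Let $(U_b)$ be a countable family of linear operators in $x$ whose maximal operator $U^*$ is bounded on every $L^p$, $1<p<\infty$. For $\lambda\ge1$ and $1<p<\infty$,
$$
\Big\|\sup|(e^{iF}a)^{(k)}*U_bf|\Big\|_p\lesssim\lambda^{-c}\|f\|_p ,
$$
where the supremum is over $b$, $k\in\Z^n$, $a\in\cA_\tau$, and all $A$-dominated $F$ with $\|F\|\ge\lambda$.
\end{corollary}

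\begin{proof}
It suffices to obtain the bound $2^{-cm}$ for $2^m\le\|F\|<2^{m+1}$, with $m$ large. We may also replace $\cA_\tau$ by $\cA$. Indeed, mollifying $a$ at scale $2^{-\varepsilon m}$ gives a function in $C2^{(d+1)\varepsilon m}\cA$. The error is bounded and has $L^1$ norm $O(2^{-\tau\varepsilon m})$, so it is handled as in \eqref{negl}. We then take $\varepsilon$ small in terms of the exponent obtained for $\cA$.

\emph{Step 1.} We prove the bound with $F$ replaced by a phase in $\cQ_m^*$. This is the set of $Q\in\cQ_m$ which, for every $j$, have a coefficient of size at least $2^{m/20}$ at some monomial involving $t_j$.

Let $h=e^{iQ}a$ and $I_jh=\Phi(t_j)\int h\,dt_j$. Write $Q=\sum_\beta q_\beta t_j^\beta$, where the $q_\beta$ are polynomials in the other variables. For some $\beta\ne0$ we have $\|q_\beta\|\ge2^{m/20}$. By \eqref{sub}, $|q_\beta|\ge2^{m/40}$ outside a set of measure $O(2^{-m/(40D)})$. So \eqref{vdC} gives $\|I_jh\|_1\lesssim2^{-m/(40D)}$. The function $h_0=\prod_j(1-I_j)h$ therefore satisfies $h-h_0\in C\cN_m$ and $h_0\in C\cH_m$. We apply Proposition \ref{key} to $h_0$ and \eqref{negl} to $h-h_0$.

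\emph{Step 2.} Let $F$ be $A$-dominated with $2^m\le\|F\|<2^{m+1}$, and let $J=\{j:\|F^j\|\ge2^{m/5}\}$. There are finitely many possible sets $J$, so we fix one. Write $t=(u,v)$, where $u$ consists of the variables in $J$, and put $Q_v(u)=F(u,v)-F(0,v)$. By domination, $\|F(\cdot,0)\|\gtrsim2^m$.

Let $L$ be the part of $F$ of degree exactly one in $u$. We apply Definition \ref{dom} with $u$ dilated by $2^{-l}$, $l=\lfloor2m/5\rfloor$, and with $v$ unchanged. As the $F^j$ have no linear terms,
$$
\|L\|\le2^lA\big(4^{-l}2^{m+1}+n2^{m/5}\big)\lesssim2^{3m/5}.
$$
On the support of $a$ we thus have $|\nabla Q_v(0)|\lesssim2^{3m/5}$, and also $\|Q_v\|\lesssim2^m$.

Each coefficient of $Q_v$ is a polynomial in $v$ whose constant term is the corresponding coefficient of $F(\cdot,0)$. By \eqref{sub}, for $v$ outside a set of measure $O(2^{-m/(10D)})$, each of them is at least $2^{-m/10}$ times that constant term in absolute value. For such $v$ we conclude that $Q_v\in\cQ_{m'}^*$ in the variables $u$, where $m'=\lfloor4m/5\rfloor$.

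The integral over these $v$ is bounded by the strong maximal operator in $v$, applied to the maximal function of Step 1 in the variables $u$. The remaining $v$ contribute a kernel in $C\cN_m$, to which \eqref{negl} applies.
\end{proof}

\section{Proof of the main result for separated phases}\label{sep}

We begin in a single variable $t\in\R^d$, that is, with $n=1$. For a nonzero phase $Q$ we write $\Phi_Q=\Phi^{(k(Q))}$.

\begin{lemma}\label{ident}
Let $\psi\in\cA$ have mean zero and support in $[-\frac32,\frac32]^d$. Let $Q\ne0$ be a phase without linear terms. For $l\in\Z$, put $m=l-k(Q)$ and $\gamma=\int e^{iQ_l}\psi$. Then
$$
e^{iQ}\psi^{(l)}=\big(\psi^{(l)}-\Phi_Q*\psi^{(l)}\big)+\gamma\,\Phi_Q+h^{(l)},\qquad h\in C\cH_{|m|}.
$$
\end{lemma}

\begin{proof}
Rescaling, we find
$$
h=e^{iQ_l}\psi-\psi+\Phi^{(-m)}*\psi-\gamma\Phi^{(-m)} .
$$
This function has mean zero and is supported in $[-2^{|m|+1},2^{|m|+1}]^d$. Its $C^1$ norm is $O(2^{(D+d+1)|m|})$, and $|\gamma|\lesssim2^{-|m|/D}$ by \eqref{gamma}.

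If $m\ge1$, then $Q_l\in\cQ_m$ by \eqref{crit}. We take $a=\psi$, $w_1=\Phi^{(-m)}*\psi-\psi=O(2^{-m})$ and $w_2=-\gamma\Phi^{(-m)}$.

If $m\le0$, we take $a=0$, $w_1=(e^{iQ_l}-1)\psi=O(2^m)$ and $w_2=(\Phi*\psi^{(m)}-\gamma\Phi)^{(-m)}$. Here $\Phi*\psi^{(m)}=O(2^m)$ because $\psi$ has mean zero. In both cases $w_1,w_2\in C\cN_{|m|}$.
\end{proof}

Let
$$
Eg=Mg+\sum_{m\ge0}\sup_{k}\sup_{h\in\cH_m}|h^{(k)}*g| .
$$
Proposition \ref{key} and \eqref{khin} give $\|\sup_lEg_l\|_p\lesssim\|g\|_{L^p(\ell^2)}$ for $1<p<\infty$. Applying Lemma \ref{ident} to each term of a normalized kernel $H$, and using \eqref{gamma}, we obtain
\begin{equation}\label{one}
|(e^{iP}H)*g|\lesssim M(H*g)+Eg
\end{equation}
for every phase $P$ without linear terms; the case $P=0$ is trivial.

If $(H_l)$ is a sequence of normalized kernels, then $(g_l)\mapsto(H_l*g_l)$ is an $\ell^2$-valued Calder\'on--Zygmund operator, and so it is bounded on $L^p(\ell^2)$. Hence \eqref{one} shows that the family
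\begin{equation}\label{adm}
U_{l,P}\,g=(e^{iP}H_l)*g,\qquad P\text{ without linear terms},
\end{equation}
is admissible, with constants independent of the kernels.

We return to a product kernel $K$. The subscripts $1$ and $2$ on convolutions, and $x$ and $y$ on maximal operators, indicate the variable in which they act.

\begin{proposition}\label{decomp}
For phases $P(s)$ and $Q(t)\ne0$ without linear terms, define $\mathcal E_{P,Q}$ by
\begin{equation}\label{three}
T_{P+Q}f=\big(T_Pf-\Phi_Q*_2T_Pf\big)+\Phi_Q*_2\big((e^{iP}K^Q)*_1f\big)+\mathcal E_{P,Q}f .
\end{equation}
Then $\|\sup_{P,Q}|\mathcal E_{P,Q}f|\,\|_p\lesssim\|f\|_p$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
Expanding in a Fourier series in $t$, we have $\varphi_{k,l}(s,t)=\chi(2t)\sum_\nu\varphi_{k,l,\nu}(s)e^{i\nu\cdot t}$. The coefficients have mean zero in $s$, and all their $C^r$ norms decay rapidly in $\nu$. Choose $c_\nu$ so that $(e^{i\nu\cdot t}-c_\nu)\chi(2t)$ has mean zero; then $|c_\nu|\le1$. Since $\int\varphi_{k,l}\,dt=0$, we have $\sum_\nu c_\nu\varphi_{k,l,\nu}=0$, and we may replace $e^{i\nu\cdot t}$ by $e^{i\nu\cdot t}-c_\nu$. After normalizing and summing in $k$, we arrive at
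$$
K=\sum_\nu\alpha_\nu\sum_lH_{l,\nu}\otimes\psi_\nu^{(l)},\qquad\sum_\nu|\alpha_\nu|<\infty ,
$$
where the $H_{l,\nu}$ are normalized kernels and the $\psi_\nu$ are as in Lemma \ref{ident}. By \eqref{KQ},
$$
K^Q=\sum_\nu\alpha_\nu\sum_l\Big(\int e^{iQ_l}\psi_\nu\Big)H_{l,\nu}.
$$

Let $U^\nu_{l,P}f=(e^{iP}H_{l,\nu})*_1f$. For $f\in C_c^\infty$,
$$
T_{P+Q}f=\sum_\nu\alpha_\nu\sum_l(e^{iQ}\psi_\nu^{(l)})*_2U_{l,P}^\nu f .
$$
For fixed $x$, $P$ and $Q$, this series converges absolutely and uniformly in $y$, and so does the one for $T_Pf$. We insert Lemma \ref{ident}. Its first two terms add up to the first two terms of \eqref{three}. Therefore
$$
|\mathcal E_{P,Q}f|\lesssim\sum_\nu|\alpha_\nu|\sum_{m\ge0}\sup_{l,P}\sup_{h\in\cH_m}|h^{(l)}*_2U_{l,P}^\nu f| .
$$
By \eqref{adm}, Proposition \ref{key} applies uniformly in $\nu$.
\end{proof}

Assume now condition (2) of Theorem \ref{thmA}. Let $\cP=\{F^1:F\in\cF\}$ and $\cQ=\{F^2:F\in\cF\}$. We first use \eqref{three} with the roles of the variables exchanged and with the phase in $t$ equal to zero. It gives
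$$
\Big\|\sup_{P\in\cP}|T_Pf|\Big\|_p\lesssim\|M_x(K*f)\|_p+\|M_x\mathcal T_2f\|_p+\|f\|_p\lesssim\|f\|_p ,
$$
where $\mathcal T_2$ acts in $y$. Next, \eqref{one} gives $|(e^{iP}K^Q)*g|\lesssim M\mathcal T_1g+Eg$ for $P\in\cP$ and $0\neq Q\in\cQ$. Convolution with $\Phi_Q$ is dominated by $M_y$. So all three terms of \eqref{three} are under control, and
\begin{equation}\label{sepbound}
\Big\|\sup_{P\in\cP,\ Q\in\cQ}|T_{P+Q}f|\Big\|_p\lesssim\|f\|_p .
\end{equation}
This proves Theorem \ref{thmA} when the phases have no mixed terms.

\section{Extension to several parameters and linear terms}\label{multi}

Here we prove Theorem \ref{thmB}. For $S\subset\{1,\dots,n\}$, let $(U^S_b)$ be the family of tensor products of the following operators: a truncated and polynomially modulated $K_0$, if that variable is present, and unmodulated truncations of the $K_j$ with $1\le j\le n$, $j\notin S$.

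The maximal operator of this family is bounded on every $L^p$, $1<p<\infty$. To see this, we start from Theorem \ref{polyC} and add one variable at a time. Let $T_j$ be an $L^2$ bounded operator with kernel $K_j$, obtained as a weak limit of truncations. By Cotlar's inequality (see \cite[Chapter I]{St2}), every truncation $T_j^{r,R}$ satisfies $|T_j^{r,R}g|\lesssim M(T_jg)+Mg$. If $(U_b)$ acts in other variables, it follows that
$$
|T_j^{r,R}U_bf|\lesssim M(U^*T_jf)+M(U^*f),
$$
which proves the claim.

Fix an $A$-dominated phase $F$. Let $k_j=k(F^j)$, with $k_j=\infty$ if $F^j=0$. Define commuting operators on functions of $(t_1,\dots,t_n)$ by
$$
\pi_ju=1_{|t_j|\le2^{k_j}}\cdot u|_{t_j=0}.
$$
Expanding $\prod_j(\pi_j+(1-\pi_j))$, we get
$$
e^{iF}=\sum_Su_S(t_S)\prod_{j\notin S}1_{|t_j|\le2^{k_j}},\qquad u_S=\prod_{j\in S}(1-\pi_j)\,e^{iF(t_S,0)} .
$$
By Remark \ref{domrem}, $u_S=0$ unless $k_j<\infty$ for all $j\in S$. In the term indexed by $S$, the integration in the variables outside $S$ produces one of the functions $U_b^Sf$. This settles the case $S=\emptyset$.

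For $S\ne\emptyset$, we divide the remaining integral into the shells
$$
2^{k_j+m_j-1}<|t_j|\le2^{k_j+m_j}\quad(j\in S),\qquad m\in\Z^S .
$$
Write $|m|=\max|m_j|$ and $m^+=\max(0,\max m_j)$. After rescaling, the product of the truncated kernels on such a shell is an amplitude in $C\cA_\tau$. It depends on $x$ and on the truncations, but the constant does not. We distinguish two cases.

\textbf{a) Small oscillation: $m^+\le|m|/(2D)$.} Then $m_j=-|m|$ for some $j\in S$. By domination, $F(t_S,0)$ has norm at most $nA$ when rescaled to the critical scales. So its monomials containing $t_j$ are $O(2^{Dm^+-|m|})$ on the shell. The factor $1-\pi_j$ then gives $|u_S|\lesssim2^{-|m|/2}$, and the shell contributes at most $C2^{-|m|/2}M(\sup_b|U_b^Sf|)$.

\textbf{b) Large oscillation: $m^+>|m|/(2D)$.} On the shell, $\pi_j$ vanishes if $m_j\ge1$. Hence $u_S$ is a sum of at most $2^n$ terms $\pm e^{iF(t_{S'},0)}$, where $S'\subset S$ contains every $j$ with $m_j\ge1$. After rescaling to the shell, each of these phases is $A$-dominated and has norm at least $2^{m^+-1}$, by \eqref{crit}. The shell is thus controlled by the maximal function of Corollary \ref{osc} with $\lambda=2^{m^+-1}$.

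In both cases the majorant does not depend on $P$, $F$ or the truncations, and its $L^p$ norm is $O(2^{-c|m|}\|f\|_p)$. Summing over $m$ and $S$ proves Theorem \ref{thmB}.\qed

\section{The general case: phases with mixed terms}\label{mixed}

In view of \eqref{sepbound}, the next proposition completes the proof of Theorem \ref{thmA}. It requires no testing condition.

\begin{proposition}
For every product kernel and $1<p<\infty$,
$$
\Big\|\sup_F|T_Ff-T_{F^1+F^2}f|\Big\|_p\lesssim\|f\|_p ,
$$
where $F$ ranges over all $A$-dominated phases.
\end{proposition}

\begin{proof}
Let $G=F^1+F^2$. If $F^1$ or $F^2$ vanishes, then $F=G$ by Remark \ref{domrem}. Otherwise let $k=(k(F^1),k(F^2))$, so that $\|F_k\|\le2A$. We have
$$
T_Ff-T_Gf=\sum_{m\in\Z^2}\big((e^{iF_{k+m}}-e^{iG_{k+m}})\varphi_{k+m}\big)^{(k+m)}*f .
$$
Define $|m|$ and $m^+$ as in Section \ref{multi}. Every monomial of $F-G$ involves both variables. So if $m^+\le|m|/(2D)$, then
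$$
\|(F-G)_{k+m}\|\le2A\,2^{Dm^+-|m|}\lesssim2^{-|m|/2},
$$
and the $m$-th term is $O(2^{-|m|/2}Mf)$. If $m^+>|m|/(2D)$, then $F_{k+m}$ and $G_{k+m}$ are $A$-dominated and have norm at least $2^{m^+-1}$. We apply Corollary \ref{osc} to each of them, with no auxiliary variable. In both cases the supremum over $F$ of the $m$-th term has norm $O(2^{-c|m|}\|f\|_p)$, which is summable.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{single}]
Let $Y=[0,1]^d$, $Y^*=[-3,4]^d$ and $L_Rg=(e^{iR}\chi)*g$. It is enough to show that
\begin{equation}\label{local}
\sum_{R\in\cZ_m}\int_Y|L_Rg|^q\lesssim2^{-m/(10D)}\|g\|_{L^2(Y^*)}^q ,
\end{equation}
for then we can apply H\"older's inequality and sum over the integer translates of $Y$. We may assume that $g$ is supported in $Y^*$ and that $\|g\|_2=1$. In particular $|L_Rg|\le\|\chi\|_2$.

For $y\in Y$ and a phase $R$, put
$$
W_{y,R}(u)=R(y-u)-R(y),\qquad \phi_{y,R}(u)=e^{iW_{y,R}(u)}\chi(y-u),
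$$
so that $|L_Rg(y)|=|\int g\,\phi_{y,R}|$. The map $R\mapsto W_{y,R}$ is a linear involution of the space of phases, bounded uniformly in $y\in Y$. Let $N$ be the dimension of this space.

Fix $0<\sigma\le\|\chi\|_2$. Call a pair $(y,R)\in Y\times\cZ_m$ \emph{large} if $|L_Rg(y)|>\sigma$. Let $\rho=C\sigma^{-2D}\ge1$. By \eqref{vdC}, if $C$ is large enough,
$$
\|W_{y,R}-W_{y',R'}\|>\rho\quad\Longrightarrow\quad|\langle\phi_{y,R},\phi_{y',R'}\rangle|\le\sigma^2/2 .
$$
Suppose that $J$ large pairs have phases $W_1,\dots,W_J$ at mutual distances greater than $\rho$, and let $\phi_1,\dots,\phi_J$ be the corresponding functions. For suitable unimodular constants $c_j$, the Cauchy--Schwarz inequality gives
$$
J^2\sigma^2\le\Big\|\sum_jc_j\phi_j\Big\|_2^2\le J\|\chi\|_2^2+J^2\sigma^2/2 .
$$
Hence $J\lesssim\sigma^{-2}$. We choose such a family with $J$ maximal. Then every large pair satisfies
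\begin{equation}\label{near}
\|W_{y,R}-W_j\|\le\rho\qquad\text{for some }j\le J .
\end{equation}

For given $y$ and $j$, at most $C\rho^N$ phases $R$ with integer coefficients satisfy \eqref{near}. Moreover, $\nabla W_{y,R}(y)=-\nabla R(0)$. So if some $R\in\cZ_m$ satisfies \eqref{near}, then
$$
|\nabla W_j(y)|\lesssim\rho+2^{9m/10}\lesssim\rho\,2^{9m/10}.
$$
On the other hand $\|W_j\|\gtrsim2^m$, since $W_j$ comes from an element of $\cZ_m$. Thus some partial derivative of $W_j$ has norm $\gtrsim2^m$. By \eqref{sub}, the last inequality confines $y$ to a set of measure $O((\rho2^{-m/10})^{1/D})$. Altogether,
$$
\sum_{R\in\cZ_m}|\{y\in Y:|L_Rg(y)|>\sigma\}|\lesssim\sigma^{-2}\rho^{N+1}2^{-m/(10D)}\lesssim\sigma^{-2-2D(N+1)}2^{-m/(10D)} .
$$
We multiply by $q\sigma^{q-1}$ and integrate over $0<\sigma\le\|\chi\|_2$. This gives \eqref{local} for $q\ge q_0=2D(N+1)+3$.
\end{proof}

\end{document}
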